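\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\RBCC}{\mathcal{R}_{\textup{BCC}}}
\newcommand{\intseq}[2]{\llbracket #1,#2\rrbracket}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Polar Coding for the Broadcast Channel\\ with Confidential Messages:\\ A Short Proof with Uniform Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chou and Bloch proved that explicit low-complexity polar codes achieve the capacity region of the discrete memoryless broadcast channel with confidential messages, under strong secrecy and with the optimal rate of encoder randomness. We give a short proof of this theorem by means of a simpler scheme. The auxiliary random variables are replaced by independent uniform bits, and consecutive blocks are linked by a single copying rule. Every block then has exactly the distribution for which the code is designed, so that reliability follows from a union bound and secrecy from the chain rule. The only coding result that we import is the polarization of a binary channel with uniform input. A short additional argument removes the secret seed required by Chou and Bloch.
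\end{abstract}

\section{Introduction}

Polar codes~\cite{Arikan09} were first shown to achieve secrecy capacity for degraded and symmetric instances of the wiretap channel~\cite{Wyner75}, see~\cite{Mahdavifar11,Sasoglu13}. Chou and Bloch~\cite[Theorem~2]{Chou16} treated the general broadcast channel with confidential messages~\cite{Csiszar78}. They constructed an explicit polar scheme, operating on $k$ blocks of length $N$ with complexity $O(kN\log N)$, that achieves under strong secrecy the region of Watanabe and Oohama~\cite{Watanabe15}, in which the randomness of the encoder is counted as a resource. Their scheme uses a secret seed and a public message, both of vanishing rate.

In this paper, we give a much shorter proof that such a scheme exists. We do so by changing the scheme, and not by reanalyzing that of~\cite{Chou16}. Most of the work in~\cite{Chou16} arises because the encoder shapes nonuniform, nonbinary sequences by successive cancellation. This shaping is approximate, consumes randomness, and leaves nonuniform symbols that must be sent separately. We shape each channel input separately with a fixed map, so that the polar code handles only uniform bits. Table~\ref{tab} lists the steps that this removes.

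\begin{table}[t]
\caption{Steps of the proof in~\cite{Chou16} and their counterparts here.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{4.7cm}|p{3.1cm}|}
\hline
Chou and Bloch & This paper\\ \hline\hline
Approximation of the source statistics (Lemma~5, App.~A), and couplings & Not needed: every block is exactly uniform\\ \hline
Cost of the random decisions of the encoder (App.~B) & Not needed: there are no such decisions\\ \hline
High-entropy polarization for prime alphabets (Lemma~7, App.~F) & Not needed: all polarized symbols are uniform bits\\ \hline
Three chaining constructions, with side transmissions for every block & One rule, Eq.~\eqref{eq:rule}\\ \hline
Leakage recursion (Lemmas~8--10, Apps.~C--E) & Lemma~\ref{lem:block}(c) and Eq.~\eqref{eq:leak}\\ \hline
\end{tabular}
\end{table}

The closest results besides~\cite{Chou16} are those of Gulcu and Barg~\cite{Gulcu17}, who rely on deterministic maps whose existence follows by averaging, and of Wei and Ulukus~\cite{Wei16}, who consider weak secrecy. Neither limits the randomness of the encoder. Both use successive cancellation shaping, as do later extensions to larger networks~\cite{Zheng17,delOlmo19}. For the wiretap channel, a pre-shared seed is avoided in~\cite{Renes13} with two layers of polarization, and in~\cite{Chou22} with an initialization phase based on universal hashing.

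Most of our ingredients are known. The symbolwise map is Gallager's~\cite[p.~208]{Gallager68}, and it was combined with polar codes in~\cite{Sasoglu09,Mondelli18}. Polar superposition coding with independent inputs appears in~\cite{Wang14}. Chaining is due to~\cite{Sasoglu13,Hassani14}, and decoding a chain in opposite directions at two receivers to~\cite{Hassani14,Mondelli15}. From~\cite{Chou16} we take the ideas of storing Bob's side information in secure positions of the next block and of recycling part of the prefixing randomness. The single-block leakage bound is of the type used in~\cite{Mahdavifar11}.

Our contributions are the following.
\begin{itemize}
\item We reprove the theorem of~\cite{Chou16} for all finite alphabets and all points of the region. The scheme is explicit, assumes neither symmetry nor degradation, and accounts for all randomness, including that of channel prefixing.
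\item We show that one copying rule simultaneously handles the common message, the confidential message, and the recycling of randomness.
\item We remove the seed and the public message by appending blocks of the same polar code that carry one secret bit each. This step is not needed to recover the result of~\cite{Chou16}.
\end{itemize}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:design} reduces the problem to one about uniform bits. The scheme is given in Section~\ref{sec:scheme} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:seed} removes the seed, and Section~\ref{sec:conclusion} concludes.

\section{Channel model and capacity region}
\label{sec:model}

\subsection{Notation}
Logarithms are in base two, $[x]^+\triangleq\max(x,0)$, and $\intseq{1}{m}\triangleq\{1,\dots,m\}$. Superscripts index the components of a vector, and $T[\calK]$ lists the components of $T$ with indices in $\calK$, in increasing order. The length $N$ is a power of two, $\delta_N\triangleq2^{-N^{1/3}}$, and $G_N\triangleq\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes\log N}$. Over $\mathbb{F}_2$, the matrix $G_N$ is its own inverse.

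\subsection{Broadcast channel with confidential messages}
Alice controls the input $X\in\mathcal{X}$ of a memoryless channel $p_{YZ|X}$ with finite alphabets. Bob observes $Y$ and Eve observes $Z$.

\begin{defn}\label{def:code}
A code of length $n$ maps a common message $O$, a private message $M$, a confidential message $S$, and a randomization sequence $R$ deterministically to $X^{1:n}$. These four variables are independent and uniform, with rates $R_O,R_M,R_S,R_R$. Bob estimates $(O,M,S)$ from $Y^{1:n}$, and Eve estimates $O$ from $Z^{1:n}$. We denote by $\mathbf{P}_e$ the probability that some estimate is wrong, and by $\mathbf{L}_e\triangleq I(S;Z^{1:n})$ the leakage.
\end{defn}

The region $\RBCC$ is the closure of the set of rate tuples for which $\mathbf{P}_e$ and $\mathbf{L}_e$ can be made to vanish as $n\to\infty$.

\begin{thm}[\cite{Watanabe15}]\label{thm:region}
A nonnegative tuple $(R_O,R_M,R_S,R_R)$ lies in $\RBCC$ if and only if, for some finite-valued $U,V$ and some $X$ with $U-V-X-(Y,Z)$,
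\begin{gather*}
R_O\leq a,\qquad R_S\leq b-c,\qquad R_O+R_M+R_S\leq a+b,\\
R_R\geq d,\qquad R_M+R_R\geq c+d,
\end{gather*}
where
\begin{align*}
a&\triangleq\min[I(U;Y),I(U;Z)], & b&\triangleq I(V;Y|U),\\
c&\triangleq I(V;Z|U), & d&\triangleq I(X;Z|V).
\end{align*}
\end{thm}

Here $c+d=I(X;Z|U)$ by the Markov chain. We use Theorem~\ref{thm:region} only to identify the target, and we do not use its achievability part.

As in~\cite{Chou16}, we allow, until Section~\ref{sec:seed}, a uniform seed known only to Alice and Bob and a public message received by Bob and Eve. Both must have vanishing rate, and the public message counts as part of Eve's observation in $\mathbf{L}_e$.

\section{A uniform-input approach to code design}
\label{sec:design}

\subsection{Rate transfer}
\label{sec:transfer}
It suffices to approach the tuples
\begin{equation}\label{eq:corner}
(\alpha,\;c,\;\beta-c,\;d),\qquad 0\leq\alpha\leq a,\quad c\leq\beta\leq b.
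\end{equation}
Indeed, consider a tuple as in Theorem~\ref{thm:region}. The number $R_O+R_S+\max(R_M,c)$ lies between $R_O+(c+R_S)$ and $a+b$. It therefore equals $\alpha+\beta$ for some $\alpha\in[R_O,a]$ and $\beta\in[c+R_S,b]$. In a code with rates~\eqref{eq:corner}, relabel the surplus common and confidential bits as private, which gives the rates $(R_O,\max(R_M,c),R_S,d)$. Then relabel the surplus private bits as randomization bits. The message rates are now the desired ones, and the randomness rate is $d+[c-R_M]^+\leq R_R$. Relabeling increases neither $\mathbf{P}_e$ nor $\mathbf{L}_e$. If the rates of the code are only close to~\eqref{eq:corner}, relabeling the same fractions of the bits gives correspondingly close rates.

From now on, we fix $p_{UVX}$, $\alpha$, $\beta$, and an accuracy $\epsilon>0$.

\subsection{From auxiliary random variables to uniform bits}

\begin{lem}\label{lem:map}
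There are an integer $\ell$ and an explicit map $\phi:\{0,1\}^{3\ell}\to\mathcal{X}$ with the following property. If $A,B,C$ are independent and uniform on $\{0,1\}^{\ell}$ and the channel input is $\phi(A,B,C)$, then
\begin{equation}\label{eq:five}
\begin{gathered}
I(A;Y),\quad I(A;Z),\quad I(B;Y|A),\\
I(B;Z|A),\quad I(C;Z|AB)
\end{gathered}
\end{equation}
are within $\epsilon$ of the values $I(U;Y)$, $I(U;Z)$, $b$, $c$, $d$ under $p_{UVX}$, respectively.
\end{lem}

\begin{proof}
To sample from a finite distribution with $\ell$ uniform bits, read them as a binary fraction in $[0,1)$ and output the first symbol at which the cumulative distribution exceeds this fraction. This changes each probability by at most $2^{-\ell}$. In this way, sample $U'$ from $p_U$ using $A$, then $V'$ from $p_{V|U}(\cdot|U')$ using $B$, and then $X'\triangleq\phi(A,B,C)$ from $p_{X|V}(\cdot|V')$ using $C$.

The channel outputs depend on $A$ only through $U'$, on $(A,B)$ only through $V'$, and on $(A,B,C)$ only through $X'$. Hence
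\begin{gather*}
I(A;Y)=I(U';Y),\qquad I(AB;Y)=I(V';Y),\\
I(ABC;Y)=I(X';Y),
\end{gather*}
and likewise for $Z$. As $\ell\to\infty$, the right-hand sides tend by continuity to $I(U;Y)$, $I(V;Y)$, and $I(X;Y)$. It remains to take differences, using the chain rule and $U-V-X-(Y,Z)$.
\end{proof}

\subsection{Polarization of one block}
We use the binary polarization theorem in the following form.

\begin{lem}[\cite{Arikan09,Arikan09b,Korada10}; see {\cite[Theorem~1]{Honda13}}]\label{lem:polar}
Let $(W^{1:N},E^{1:N})$ consist of $N$ independent copies of $(W,E)$, where $W$ is a uniform bit and $E$ is finite-valued, and let $T\triangleq W^{1:N}G_N$. Among the $N$ entropies $H(T^j|T^{1:j-1}E^{1:N})$, a number $NI(W;E)+o(N)$ are at most $\delta_N$, and all but $o(N)$ of the others are at least $1-\delta_N$. The posteriors of $T^j$ given $(T^{1:j-1},E^{1:N})$ can be computed successively with $O(N\log N)$ operations in total.
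\end{lem}

The references state this for Bhattacharyya parameters $z$, with any exponent less than $1/2$ in place of $1/3$. The entropy version follows from $z^2\leq H\leq\log(1+z)$~\cite[Proposition~2]{Arikan10}.

Let $L\triangleq3\ell$. A \emph{block} is a vector $T\in\{0,1\}^{LN}$. To \emph{transmit} it, Alice cuts it into $L$ consecutive rows of length $N$, multiplies each row by $G_N$, and applies $\phi$ to each of the $N$ columns of the result. This gives $N$ channel inputs, whose outputs we denote by $\bY$ and $\bZ$. We split $\intseq{1}{LN}$ into three consecutive intervals $\calJ_1,\calJ_2,\calJ_3$ of length $\ell N$, called \emph{layers}, which correspond to $A$, $B$, and $C$. For uniform $T$, define the sets of positions that are good for Bob, good for Eve, and hidden from Eve:
\begin{align*}
\calG_Y&\triangleq\{j: H(T^j|T^{1:j-1}\bY)\leq\delta_N\},\\
\calG_Z&\triangleq\{j: H(T^j|T^{1:j-1}\bZ)\leq\delta_N\},\\
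\calH&\triangleq\{j\in\calJ_2\cup\calJ_3: H(T^j|T^{1:j-1}\bZ)\geq1-\delta_N\}.
\end{align*}

\begin{lem}\label{lem:block}
Let $T$ be uniform.
\begin{enumerate}
\item[(a)] As $N\to\infty$, the cardinalities of
\[
\calG_Y\cap\calJ_1,\ \ \calG_Z\cap\calJ_1,\ \ \calG_Y\cap\calJ_2,\ \ \calJ_2\setminus\calH,\ \ \calJ_3\setminus\calH,
\]
divided by $N$, tend to the five quantities in~\eqref{eq:five}.
\item[(b)] For $j\in\calG_Y$, the maximum a posteriori (MAP) estimate of $T^j$ from $(T^{1:j-1},\bY)$ is wrong with probability at most $\delta_N$. The same holds for $\calG_Z$ and $\bZ$.
\item[(c)] If $\calK\subseteq\calH\setminus\intseq{1}{t}$, then $I(T[\calK];\bZ|T^{1:t})\leq|\calK|\delta_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $G_N$ is invertible, the columns to which $\phi$ is applied are independent copies of $(W_1,\dots,W_L)\triangleq(A,B,C)$. Knowing the first $r-1$ rows of $T$ is equivalent to knowing $W_{1:r-1}$ in every column. Lemma~\ref{lem:polar} thus applies to row $r$ with $W=W_r$ and $E=(W_{1:r-1},Y)$, for which $I(W;E)=I(W_r;Y|W_{1:r-1})$. It applies in the same way with $Z$. Sum over the rows of each layer with the chain rule.

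(b) The binary entropy of $p$ is at least $\min(p,1-p)$.

(c) By the chain rule, and since conditioning reduces entropy, the left-hand side is at most $\sum_{j\in\calK}[1-H(T^j|T^{1:j-1}\bZ)]$.
\end{proof}

\section{Polar coding scheme}
\label{sec:scheme}

\subsection{Index sets}
We choose a set $\calF=\calF_1\cup\calF_2\cup\calF_3$ of positions that receive fresh bits, and a set $\calD=\calD_1\cup\calD_2\cup\calD_3$ of positions that are not copied to the next block. Let
\begin{align*}
f_1&\triangleq\min\big(\lfloor N\alpha\rfloor,\,|\calG_Y\cap\calJ_1|,\,|\calG_Z\cap\calJ_1|\big),\\
f_2&\triangleq\min\big(\lfloor N\beta\rfloor,\,|\calG_Y\cap\calJ_2|\big).
\end{align*}
\begin{itemize}
\item In layer 1, $\calD_1$ consists of the first $f_1$ elements of $\calG_Y\cap\calJ_1$, and $\calF_1$ of the first $f_1$ elements of $\calG_Z\cap\calJ_1$.
\item In layer 2, $\calD_2$ consists of the first $f_2$ elements of $\calG_Y\cap\calJ_2$. The set $\calF_2$ consists of the first $f_2$ elements of $\calJ_2$ when the positions outside $\calH$ are listed before those in $\calH$.
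\item In layer 3, $\calD_3=\calF_3=\calJ_3\setminus\calH$.
\end{itemize}
Only the equalities $|\calD_\lambda|=|\calF_\lambda|$ tie $\calD$ to $\calF$. We never need to know how the two sets intersect.

\subsection{Encoding}
Alice draws a uniform string $\Psi_0$ of $|\calF^c|$ bits, where complements are taken in $\intseq{1}{LN}$. For $i\in\intseq{1}{k}$, she forms the block $T_i$ by the rule
\begin{equation}\label{eq:rule}
\boxed{\;T_i[\calF^c]\triangleq\Psi_{i-1},\qquad \Psi_i\triangleq T_i[\calD^c],\;}
\end{equation}
with fresh, independent uniform bits in the positions $\calF$. These bits are the $i$th portions of the messages and of the randomization sequence:
\begin{align*}
O_i&=T_i[\calF_1], & S_i&=T_i[\calF_2\cap\calH],\\
M_i&=T_i[\calF_2\setminus\calH], & R_i&=T_i[\calF_3].
\end{align*}
She transmits $T_i$, and the outputs are $\bY_i$ and $\bZ_i$. Because $|\calD_\lambda|=|\calF_\lambda|$ for every $\lambda$, a copied bit stays in its layer.

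The public message consists of the layer-1 part of $\Psi_0$ and of the modulo-two sum of $\Psi_k$ and the seed.

\subsection{Decoding}
\noindent\textbf{Bob} recovers $\Psi_k$ with the seed and decodes layers 1 and 2 of the blocks $i=k,\dots,1$. Within block $i$, he visits the positions in increasing order. A position outside $\calD$ is read from $\Psi_i$. A position in $\calD_1\cup\calD_2\subseteq\calG_Y$ is obtained by a MAP decision from $\bY_i$ and the preceding bits. By~\eqref{eq:rule}, the result contains layers 1 and 2 of $\Psi_{i-1}$, which he needs for block $i-1$.

\smallskip
\noindent\textbf{Eve} decodes layer 1 of the blocks $i=1,\dots,k$ in the same manner. A position outside $\calF$ is read from $\Psi_{i-1}$. A position in $\calF_1\subseteq\calG_Z$ is obtained by a MAP decision from $\bZ_i$ and the preceding bits. The result contains layer 1 of $\Psi_i$, which she needs for block $i+1$.

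\section{Analysis of the polar coding scheme}
\label{sec:analysis}

We now prove the theorem of Chou and Bloch, with explicit bounds.

\begin{thm}\label{thm:main}
Fix a discrete memoryless broadcast channel, a tuple $(R_O,R_M,R_S,R_R)\in\RBCC$, and $\eta>0$. For $\epsilon$ small enough, all large enough $N$, and every $k\geq1$, the scheme of Section~\ref{sec:scheme}, relabeled as in Section~\ref{sec:transfer}, has the following properties, with $L$ independent of $k$ and $N$.
\begin{enumerate}
\item The message rates are within $\eta$ of $R_O,R_M,R_S$, and the total randomness rate is at most $R_R+\eta+L/k$. The seed and the public message have rates at most $2L/k$.
\item $\mathbf{P}_e\leq2kLN\delta_N$ and $\mathbf{L}_e\leq kLN\delta_N$.
\item Encoding and decoding take $O(kN\log N)$ operations.
\end{enumerate}
Hence, if $k\to\infty$ at most polynomially in $N$, the scheme achieves $\RBCC$ under strong secrecy.
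\end{thm}

\subsection{Distribution of a block}
If $\Psi_{i-1}$ is uniform, then so is $T_i$, because its other bits are fresh, and therefore so is its subvector $\Psi_i$. By induction, \emph{every $T_i$ is exactly uniform}. Although the blocks are dependent, Lemma~\ref{lem:block} thus applies to each $(T_i,\bY_i,\bZ_i)$.

\subsection{Transmission rates}
Let $e\triangleq|\calJ_2\setminus\calH|$. The strings $O_i,M_i,S_i,R_i$ have lengths
\[
f_1,\qquad\min(f_2,e),\qquad[f_2-e]^+,\qquad|\calJ_3\setminus\calH|.
\]
By Lemmas~\ref{lem:map} and~\ref{lem:block}(a), for large $N$ the numbers $f_1$, $f_2$, $e$, $|\calJ_3\setminus\calH|$ are within $2\epsilon N$ of $N\alpha$, $N\beta$, $Nc$, $Nd$. Since $\beta\geq c$, the four rates are within $4\epsilon$ of~\eqref{eq:corner}. The only other randomness is $\Psi_0$. The string $\Psi_0$, the seed, and each of the two parts of the public message have at most $LN$ bits. With Section~\ref{sec:transfer}, this proves~1).

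\subsection{Average probability of error}
Consider each MAP decision of the two decoders, computed from the true preceding bits of its block. There are at most $2kLN$ such decisions, and by Lemma~\ref{lem:block}(b) each is wrong with probability at most $\delta_N$. If all are right, then induction along the decoding order shows that the actual decoders make no error. Hence $\mathbf{P}_e\leq2kLN\delta_N$.

\subsection{Information leakage}
\label{sec:leak}
Assume $f_2>e$, as otherwise $S\triangleq S_{1:k}$ is empty. Then $\calJ_2\setminus\calH\subseteq\calF_2$, so that $T_i$ splits into
\[
P_i\triangleq T_i[\calJ_1],\qquad K_i\triangleq T_i[\calH],\qquad Q_i\triangleq(M_i,R_i).
\]
Let $P$ be the collection of all the $P_i$. Since copied bits stay in their layer, $P$ is a function of $\Psi_0$ and $O_{1:k}$. Moreover, $K_i$ consists of $S_i$ and bits of $\Psi_{i-1}$, whereas $Q_i$ is fresh. Consequently,
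\begin{enumerate}
\item[(i)] $P$ is independent of $S$;
\item[(ii)] $Q_i$ is uniform and independent of $(S,P,K_i,\bZ_{1:i-1})$.
\end{enumerate}
By (ii) and the memorylessness of the channel, the law of $\bZ_i$ given $(S,P,K_i,\bZ_{1:i-1})$ depends only on $(P_i,K_i)$. The padded string in the public message is independent of $(S,P,\bZ_{1:k})$, and the rest of that message is part of $P_1$. Therefore
\begin{align}
\mathbf{L}_e&\leq I(S;P\,\bZ_{1:k})
\stackrel{(a)}{=}\sum_i I(S;\bZ_i|P\,\bZ_{1:i-1})\nonumber\\
&\stackrel{(b)}{\leq}\sum_i\big[H(\bZ_i|P_i)-H(\bZ_i|S\,P\,K_i\,\bZ_{1:i-1})\big]\nonumber\\
&\stackrel{(c)}{=}\sum_i I(K_i;\bZ_i|P_i)
\stackrel{(d)}{\leq}\sum_i|K_i|\,\delta_N,\label{eq:leak}
\end{align}
where $(a)$ uses (i) and the chain rule, $(b)$ holds because conditioning reduces entropy, $(c)$ is the consequence of (ii) just noted, and $(d)$ is Lemma~\ref{lem:block}(c), with $|K_i|\leq LN$ the length of $K_i$. This completes the proof of~2).

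\subsection{Complexity}
Each block requires $L$ multiplications by $G_N$, $N$ evaluations of $\phi$, and at most $L$ binary successive cancellation decoders per receiver. The map $\phi$ and the single-letter posteriors that initialize these decoders are read from tables that do not depend on $N$ or $k$. The total cost is $O(LkN\log N)$, which proves~3) and Theorem~\ref{thm:main}.\hfill$\blacksquare$

\begin{rem}
The factor $L$ grows as $\eta\to0$, but it can be absorbed. For $k=N^L$, the bounds in~2) still vanish, and the total length $n=kN$ satisfies $\log n\geq L\log N$. The cost is then $O(n\log n)$ with a constant independent of $\eta$. Letting $\eta\to0$ slowly gives, for every point of $\RBCC$, a single sequence of codes of complexity $O(n\log n)$ that attains it in the limit.
\end{rem}

\begin{rem}
As in~\cite{Chou16}, the operation count excludes the off-line computation of the index sets. Here these are the ordinary good and bad sets of binary-input channels with uniform input, for which construction methods such as~\cite{Tal13} were designed.
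\end{rem}

\section{Removing the seed}
\label{sec:seed}

The strings $\Psi_0$ and $\Psi_k$ have $O(N)$ bits regardless of $k$, so we can afford to convey them very inefficiently.

\begin{thm}\label{thm:seed}
If $k\geq N^3$ is polynomial in $N$, the seed and the public message can be replaced by $O(N^3)$ channel uses and $O(N^2)$ random bits. The resulting codes are codes in the sense of Definition~\ref{def:code}, have complexity $O(kN\log N)$, and achieve $\RBCC$.
\end{thm}

\begin{proof}
Alice can send a bit \emph{openly} to either receiver by repeating, $N$ times, one of two inputs that induce different output distributions at that receiver. The error probability is at most $\gamma^N$ for some $\gamma<1$. If no two such inputs exist, then the receiver has no good position and nothing to decode. Alice sends the layer-1 part of $\Psi_0$ openly to Eve. If $S$ is empty, she sends $\Psi_k$ openly to Bob, and we are done.

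Otherwise, $|\calG_Y\cap\calJ_2|\geq f_2>|\calJ_2\setminus\calH|$, so there is a position $j^*\in\calG_Y\cap\calH$. Let $m\leq LN$ be the length of $\Psi_k$. Alice transmits $m$ further blocks $T_i=(P_i,K_i,Q_i)$, for $k<i\leq k+m$. Here $K_i$ is the $(i-k)$th bit of $\Psi_k$, placed in position $j^*$, while the prefix $P_i$ and the suffix $Q_i$ are fresh uniform bits. She sends each $P_i$ openly to Bob. These blocks are uniform, so by Lemma~\ref{lem:block}(b) Bob recovers each $K_i$ from $(P_i,\bY_i)$ with error probability at most $\delta_N$. In total, $O(N^2)$ bits are sent openly, and $\mathbf{P}_e$ grows by at most $m\delta_N+O(N^2\gamma^N)$.

Now let $P\triangleq P_{1:k+m}$. Everything sent openly is a function of $P$, so that $\mathbf{L}_e\leq I(S;P\,\bZ_{1:k+m})$. Properties (i) and (ii) of Section~\ref{sec:leak} hold for all $k+m$ blocks, because the new $P_i$ and $Q_i$ are fresh. Lemma~\ref{lem:block}(c) applies to the new blocks with $t=j^*-1$ and $\calK=\{j^*\}$. The computation~\eqref{eq:leak} thus gives $\mathbf{L}_e\leq(k+1)LN\delta_N$.

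The additional channel uses, random bits, and operations number $O(N^3)$, $O(N^2)$, and $O(N^3)$, respectively, all of which are $o(kN)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Once the auxiliary random variables are generated from uniform bits, the theorem of Chou and Bloch follows from binary polarization, one copying rule, and the chain rule, and the secret seed can be dispensed with. The simplification concerns the proof, and we claim no gain at practical lengths. The number of rows grows as the boundary of the region is approached, whereas the alphabets in~\cite{Chou16} are fixed, and our removal of the seed requires a long chain.

\begin{thebibliography}{99}

\bibitem{Arikan09}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.

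\bibitem{Wyner75}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, 1975.

\bibitem{Mahdavifar11}
H.~Mahdavifar and A.~Vardy, ``Achieving the secrecy capacity of wiretap channels using polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.

\bibitem{Sasoglu13}
E.~\c{S}a\c{s}o\u{g}lu and A.~Vardy, ``A new polar coding scheme for strong security on wiretap channels,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{Chou16}
R.~A. Chou and M.~R. Bloch, ``Polar coding for the broadcast channel with confidential messages: A random binning analogy,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016, arXiv:1411.0281.

\bibitem{Csiszar78}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{Watanabe15}
S.~Watanabe and Y.~Oohama, ``The optimal use of rate-limited randomness in broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~2, 2015.

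\bibitem{Gulcu17}
T.~C. Gulcu and A.~Barg, ``Achieving secrecy capacity of the wiretap channel and broadcast channel with a confidential component,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017, arXiv:1410.3422.

\bibitem{Wei16}
Y.-P. Wei and S.~Ulukus, ``Polar coding for the general wiretap channel with extensions to multiuser scenarios,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~34, no.~2, 2016. See also arXiv:1410.3812.

\bibitem{Zheng17}
M.~Zheng, W.~Chen, and C.~Ling, ``Polar coding for the cognitive interference channel with confidential messages,'' arXiv:1710.10202.

\bibitem{delOlmo19}
J.~del Olmo and J.~R. Fonollosa, ``Polar coding for the wiretap broadcast channel with multiple messages,'' arXiv:1909.04898.

\bibitem{Renes13}
J.~M. Renes, R.~Renner, and D.~Sutter, ``Efficient one-way secret-key agreement and private channel coding via polarization,'' in \emph{Proc. ASIACRYPT}, 2013.

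\bibitem{Chou22}
R.~A. Chou, ``Explicit wiretap channel codes via source coding, universal hashing, and distribution approximation, when the channels' statistics are uncertain,'' arXiv:2002.01924.

\bibitem{Gallager68}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{Sasoglu09}
E.~\c{S}a\c{s}o\u{g}lu, E.~Telatar, and E.~Ar{\i}kan, ``Polarization for arbitrary discrete memoryless channels,'' arXiv:0908.0302.

\bibitem{Mondelli18}
M.~Mondelli, S.~H. Hassani, and R.~Urbanke, ``How to achieve the capacity of asymmetric channels,'' arXiv:1406.7373.

\bibitem{Wang14}
L.~Wang and E.~\c{S}a\c{s}o\u{g}lu, ``Polar coding for interference networks,'' arXiv:1401.7293.

\bibitem{Hassani14}
S.~H. Hassani and R.~Urbanke, ``Universal polar codes,'' arXiv:1307.7223.

\bibitem{Mondelli15}
M.~Mondelli, S.~H. Hassani, I.~Sason, and R.~Urbanke, ``Achieving Marton's region for broadcast channels using polar codes,'' arXiv:1401.6060.

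\bibitem{Arikan09b}
E.~Ar{\i}kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE ISIT}, 2009.

\bibitem{Korada10}
S.~B. Korada and R.~Urbanke, ``Polar codes are optimal for lossy source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, 2010, arXiv:0903.0307.

\bibitem{Honda13}
J.~Honda and H.~Yamamoto, ``Polar coding without alphabet extension for asymmetric models,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~12, 2013.

\bibitem{Arikan10}
E.~Ar{\i}kan, ``Source polarization,'' in \emph{Proc. IEEE ISIT}, 2010, arXiv:1001.3087.

\bibitem{Tal13}
I.~Tal and A.~Vardy, ``How to construct polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.

\end{thebibliography}

\end{document}
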